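\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{mm*}{Min--max theorem}
\theoremstyle{remark}
\newtheorem*{conclusion*}{Conclusion}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Einstein metrics by min--max]{On the existence of Einstein metrics\\ on low dimensional cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct inhomogeneous Einstein metrics by applying a min--max argument to the Einstein--Hilbert functional. Lens space bundles of dimension seven or nine over a product of two K\"ahler--Einstein Fano manifolds are shown to be Einstein whenever their four twisting numbers are non-zero. This covers the generic members of three of Hoelscher's families of cohomogeneity one $7$-manifolds. In arbitrary dimension, and for any number of factors, we obtain existence under an explicit inequality.
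\end{abstract}

\maketitle

\section*{Introduction}

A main reason for classifying cohomogeneity one manifolds is that geometric equations on them become ordinary differential equations. Hoelscher classified the compact simply connected ones in dimensions $5$, $6$ and $7$ in \cite{H1}, and computed the homology of the non-primitive families in \cite{H2}. The two families with the most complicated homology, $N^7_A$ and $N^7_E$, consist, apart from a degenerate case, of lens space bundles over $S^2\times S^2$. They have $H_2\simeq\Z^2$, and their $H_3$ is an extension of one cyclic group by another. Here we ask whether these manifolds are Einstein.

For homogeneous spaces there is a general existence theory, based on the critical points of the total scalar curvature \cite{BWZ}. In cohomogeneity one, compact non-K\"ahler examples have come from explicit integration \cite{Pa,WW} or from a close study of special dynamical systems \cite{Bo,Si}; see \cite{Wa} for a survey. For sphere and lens space bundles over a \emph{single} K\"ahler--Einstein manifold, explicit solutions were found in \cite{HSY,LPP,Ch,KL}. Over products there are the Sasaki--Einstein metrics of \cite{GMSW,CLPV} and the torus bundle metrics of \cite{WZ}, which occur on special bundles. Degree theory in the cone angles has recently produced many toric Einstein $4$-manifolds \cite{LiS,BL}. We know of no earlier use of min--max for the total scalar curvature to produce inhomogeneous Einstein metrics.

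We work with the following manifolds. For $i=1,\dots,m$, let $(F_i,g_i,\omega_i)$ be a compact K\"ahler manifold of complex dimension $n_i\ge1$ with $\Ric(g_i)=g_i$. Let $T$ be a $2$-torus with Lie algebra $\ft$, and let $P\to F_1\times\dots\times F_m$ be a principal $T$-bundle with a connection $\vartheta$ of curvature $\sum\omega_i\otimes Y_i$, where $Y_i\in\ft$. Choose two distinct circles in $T$, with generators $X_\pm\in\ft$ of period $2\pi$. Collapsing one of them at each end of $P\times[0,1]$ gives a lens space bundle $M$ over $\prod F_i$. Its \emph{twisting numbers} are defined by
$$Y_i=e_i^-X_-+e_i^+X_+ .$$
An example is the $S^3$ bundle in $L_-\oplus L_+$, where $L_\pm$ are line bundles with $c_1(L_\pm)=\sum e_i^\pm c_1(F_i)$.

\begin{main}\label{A}
Suppose all twisting numbers of $M$ are non-zero. Then $M$ admits an Einstein metric of positive scalar curvature in each of the following cases.
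\begin{enumerate}
\item[(a)] $m=2$ and $\dim M\le 9$.
\item[(b)] There are real numbers $z_\pm$ such that $|e_i^\pm-z_\pm e_i^\mp|<n_i/(n_i+1)$ for all $i$ and both signs.
\end{enumerate}
\end{main}

Part (a) is the main result. It puts no bound on the twisting numbers and requires no relation between them. Part (b) holds in all dimensions. It asks for linear forms $\ell_\pm$ on $\ft$ with $\ell_\pm(X_\pm)=1$ that are small on the $Y_i$. So for a fixed $P$ with all $Y_i\ne0$, any two distinct circles outside a finite set give an Einstein manifold. In the notation of \cite{H2}, which we recall in Subsection \ref{seven}, we obtain the following.

\begin{main}\label{B}
Every manifold of type $N^7_A$ with $K^-_0\ne K^+_0$ and $p_-q_-p_+q_+\ne0$ admits an invariant Einstein metric. So does every manifold of type $N^7_E$ or $N^7_H$ with finite $H_3$.
\end{main}

Type $N^7_H$ has a single base factor, which is the setting of \cite{Ch,KL}. We make no claim about bundles with a vanishing twisting number, or about Hoelscher's other families.

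The Einstein--Hilbert functional has infinitely many positive and negative directions. The proof starts from the observation that, if the orbit space is parametrized by volume, the functional is convex in the squared volume of the orbits. Minimizing over this variable leaves a problem of finite index. Min--max then gives an Einstein metric of bounded index, which may have cone angles along the singular orbits. In case (a), a wrong cone angle forces a long neck modelled on the Ricci flat cone over a product. Such cones are unstable in dimension at most $9$, and this contradicts the index bound.

The instability of these cones is the phenomenon behind B\"ohm's metrics \cite{Bo,GHP}, and we use it as Simons' theorem is used for minimal hypersurfaces. The volume parameter is familiar from \cite{Br}, and the duality between the area of a singular orbit and its cone angle from \cite{BTZ}.

Section \ref{tech} sets up the functional and its basic estimates. Section \ref{body} carries out the construction, with the outcome of each step recorded at the end of its subsection.

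\section{Basic Techniques}\label{tech}

Put $d_i=2n_i$ and $N=\dim P=2+\sum d_i\ge4$, and let
$$a=1-\frac1N,\qquad \kappa=1-\frac a2=\frac{N+1}{2N}.$$
The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. Unless stated otherwise, the constants depend only on the bundle.

\subsection{The Einstein equations}

Let $\cG$ be the space of metrics $g=h(\vartheta,\vartheta)+\sum x_ig_i$ on $P$, where $h$ is an inner product on $\ft$ and $x_i>0$. Put $v=\sqrt{\det h}\,\prod x_i^{n_i}$, with the determinant taken in the basis $X_\pm$. We identify a tangent vector $\dot g$ with the endomorphism $\xi=\frac12g^{-1}\dot g$ of $TP$ and set $|\xi|^2=\tr\xi^2$. Writing $g=v^{2/N}\gamma$ splits $\cG$ as $\R\times\cX$, where $\cX=\{v=1\}$ is the product of a hyperbolic plane and $\R^m$.

For non-zero $Z\in\ft$ and $\ell\in\ft^*$, let $|Z|$ and $|\ell|$ be the lengths given by $h$. Let $\pi_Z$ and $\pi_\ell$ be the orthogonal projections onto $Z$ and onto the vector dual to $\ell$. Along a geodesic of $\cG$, both $|Z|^2$ and $|\ell|^2$ are sums of exponentials. Hence $\log|Z|$ and $\log|\ell|$ are convex. Their gradients are $\pi_Z$ and $-\pi_\ell$. On $\cX$ the gradient of $\log|Z|$ is $\pi_Z-\frac1N$, which has length $\sqrt a$.

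Let $y_i=|Y_i|^2/x_i$, and let $I_i$ be the projection onto the horizontal lift of $TF_i$. By O'Neill's formulas (see \cite{WZ}), the scalar curvature of $g$ is $S=\sum S_i$, and
\begin{equation}\label{ric}
S_i=\frac{d_i}{x_i}\phi(y_i),\qquad
\Ric=\sum_i\big(\nu_iS_i\,\pi_{Y_i}+\rho_iI_i\big),\qquad \rho_i=\frac{(1-\nu_i)S_i}{d_i}.
\end{equation}
Here $\phi(y)=1-y/4$ and $\nu_i=\nu(y_i)$, where $\nu=-y\phi'/\phi$. Note that $\nu\le1/3$ on $[0,1]$.

\emph{We now change $\phi$ for $y>1$}, keeping it smooth and positive, so that $1/3<\nu\le1/2$ there. From now on $S$ and $\Ric$ are defined by \eqref{ric}. Then $\Ric\ge0$, $\tr\Ric=S>0$ and $\rho_i\asymp S_i$, and the gradient of $S$ on $\cG$ is $-2\Ric$. Our solutions will satisfy $y_i\le1$, so the change will not affect them.

For a metric $dt^2+g(t)$, put $L=\frac12g^{-1}\dot g$ and $H=\tr L$. Since $L$ is divergence free, the Einstein equations with constant $\lambda$ are
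\begin{equation}\label{ein}
\dot L+HL=\Ric-\lambda,\qquad H^2-|L|^2=S-(N-1)\lambda ;
\end{equation}
see \cite{EW}. They imply $\dot H=-|L|^2-\lambda$.

We mostly use the volume parameter $s$, with $ds=v\,dt$, and write a prime for $d/ds$. Then $H=v'$, and the trace free part of $L$ is $v\gamma'$. With $\Omega=vL$, the first equation of \eqref{ein} and its trace become
\begin{equation}\label{om}
\Omega'=\Ric-\lambda,\qquad (vv')'=S-N\lambda .
\end{equation}
The convexity of $\log|Z|$ and $\log|\ell|$ gives
\begin{equation}\label{sub}
\big(v^2(\log|Z|)'\big)'\ge\langle\Ric,\pi_Z\rangle-\lambda,\qquad
\big(v^2(\log|\ell|)'\big)'\ge\lambda-\langle\Ric,\pi_\ell\rangle .
\end{equation}

\subsection{The reduced functional}\label{red}

Fix $0<\eps<1/4$. For $H^1$ maps $\gamma:[0,1]\to\cX$ and $v:[0,1]\to[0,\infty)$, define
\begin{align*}
Q_\gamma(v)&=\int_0^1\big(av'^2-v^2|\gamma'|^2\big)\,ds+\frac a{2\eps}\big(v(0)^2+v(1)^2\big),\\
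\cA(v,\gamma)&=Q_\gamma(v)+\int_0^1v^{-2/N}S(\gamma)\,ds .
\end{align*}
Up to boundary terms and a constant factor, $\cA$ is the total scalar curvature of $ds^2/v^2+g$, where $g=v^{2/N}\gamma$. Symbols such as $S$, $x_i$ and $|Z|$ refer to $g$. For the corresponding quantities of $\gamma$ we write $S(\gamma)$, $x_i(\gamma)$ and $|Z|_\gamma$.

Let $\cU$ be the open set of paths $\gamma$ for which $Q_\gamma$ is positive definite on $H^1[0,1]$. On $\cU$ define
$$J(\gamma)=\min_v\cA(v,\gamma).$$
A minimizer $v$ exists by coercivity and Fatou's lemma. Increasing $v$ decreases the last term of $\cA$, so $Q_\gamma(v,\chi)\ge0$ for all $\chi\ge0$. Thus $v$ is concave and $v'(0)\le v(0)/2\eps$, and likewise at $s=1$. It follows that $v>0$ on $[0,1]$, and therefore
\begin{equation}\label{inner}
-avv''=v^2|\gamma'|^2+\frac SN,\qquad v'(0)=\frac{v(0)}{2\eps},\qquad v'(1)=-\frac{v(1)}{2\eps}.
\end{equation}
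Rescaling $v$ shows that $J=2\kappa\int S$.

As a function of $v^2$, the functional $\cA$ is strictly convex, so $v$ is its only positive critical point. The second derivative of $\cA$ in the direction $\psi v$ is
\begin{equation}\label{vv}
2a\int v^2\psi'^2+\Big(\frac4N+\frac4{N^2}\Big)\int S\psi^2 .
\end{equation}
By the implicit function theorem, $v$ and $J$ depend smoothly on $\gamma$.

At a boundary point of $\cU$, the form $Q_\gamma$ is semidefinite and has a non-trivial null function $v_0\ge0$. The argument above shows that $v_0>0$. Testing with large multiples of $v_0$, we see that \emph{$J$ tends to $0$ at each boundary point of $\cU$.}

We also need the Hessian of $J$. Let $\xi$ be a vector field along $\gamma$, and vary $\gamma$ along pointwise geodesics. The mixed second derivative of $\cA$ in the directions $\psi v$ and $\xi$ is $-\int\psi\,\mu_\xi$, where
$$\mu_\xi=4v^2\langle\gamma',\nabla_s\xi\rangle+\frac2N\,dS(\xi).$$
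This is a compact bilinear form on $H^1\times H^1$. The pure derivative $\cA_{\gamma\gamma}(\xi,\xi)$ equals $-2\int v^2|\nabla_s\xi|^2$ plus a compact form. Now $d^2J(\xi,\xi)$ is the minimum over $\psi$ of the second derivative of $\cA$ in the direction $(\psi v,\xi)$. Hence $d^2J$ is Fredholm, and by \eqref{vv},
\begin{equation}\label{index}
d^2J(\xi,\xi)\ \ge\ \cI(\xi):=\cA_{\gamma\gamma}(\xi,\xi)-\frac N4\int\frac{\mu_\xi^2}{S}\,ds .
\end{equation}

The form $\cI$ is local and does not involve $\eps$. Rescaling the metric multiplies it by a positive constant. For a solution of \eqref{ein} on an open interval, we define the \emph{index} to be the largest dimension of a space of compactly supported fields on which $\cI$ is positive definite. An upper bound for the index is preserved by rescaling and by locally smooth limits.

\subsection{Estimates along a path}\label{est}

The constants in this subsection do not depend on $\eps$. For $\gamma\in\cU$, write $\gamma_*=\gamma(\frac12)$ and $v_*=v(\frac12)$. Define $W_\pm(\gamma)>0$ by
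$$W_-^\kappa=\frac{(2\eps)^{a/2}}{|X_-|_{\gamma(0)}},\qquad W_+^\kappa=\frac{(2\eps)^{a/2}}{|X_+|_{\gamma(1)}} .$$
These numbers will play the role of the volumes of the singular orbits. We state the estimates on $[0,\frac12]$; the other half is symmetric.

Put $r=s+\eps$ and $k=rv'/v$. Concavity and \eqref{inner} give $-2\le k\le1$ and
\begin{equation}\label{vb}
rv_*\le v\le2v_* .
\end{equation}
By \eqref{inner} we also have $r^2|\gamma'|^2\le a\big(\frac14-(k-\frac12)^2-rk'\big)$. Insert this in the inequality $|\gamma'|\le\frac{\sqrt a}{4r}+\frac r{\sqrt a}|\gamma'|^2$ and integrate:
\begin{equation}\label{speed}
\int_s^{1/2}|\gamma'|\ \le\ \frac{\sqrt a}2\log\frac1r+C-\sqrt a\int_s^{1/2}\Big(k-\frac12\Big)^2\frac{ds}r .
\end{equation}
Since the gradient of $\log|X_-|$ on $\cX$ has length $\sqrt a$, it follows that
\begin{equation}\label{Xb}
|X_-|_{\gamma_*}\le C\,W_-^{-\kappa}\exp\Big(-a\int_0^{1/2}\Big(k-\frac12\Big)^2\frac{ds}r\Big).
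\end{equation}

The gradient of $\log S_i$ on $\cX$ has squared length
$$4\big((1-\nu_i)^2/d_i+\nu_i^2-1/N\big)\le4(1/2-1/N).$$
Put $\alpha=1-2/N-\sqrt{a(1/2-1/N)}$, which is positive because $N>3$. Then \eqref{speed} gives $S_i(\gamma(s))\le Cr^{\alpha-1+2/N}S_i(\gamma_*)$. It also shows that $S_i(\gamma(s))\asymp S_i(\gamma_*)$ for $s\ge1/4$. Together with \eqref{vb}, this yields
\begin{equation}\label{Sb}
S_i(s)\le Cr^{\alpha-1}S_i(\tfrac12),\qquad \int_0^1S_i\asymp S_i(\tfrac12)=v_*^{-2/N}S_i(\gamma_*).
\end{equation}
Finally, testing $\cA$ with multiples of $\min(s,1-s)$ gives
\begin{equation}\label{Jb}
J(\gamma)\le C\,S(\gamma_*)^{N/(N+1)} .
\end{equation}

\subsection{Min--max with an index bound}

We use the following standard result \cite{LaS}, \cite[Ch.~10]{Gh}. It is usually stated for $-E$.

\begin{mm*}
Let $E$ be a smooth function on a complete Riemannian Hilbert manifold $\cO$. Let $D$ be a closed disc and let $\Phi_0:D\to\cO$ be continuous. Put $\sigma=\sup_\Phi\min_DE\circ\Phi$, where $\Phi$ runs over the continuous maps that agree with $\Phi_0$ on $\partial D$. Suppose that $\sigma<\min_{\partial D}E\circ\Phi_0$, that $E$ satisfies the Palais--Smale condition at level $\sigma$, and that $d^2E$ is Fredholm at the critical points on that level. Then $E$ has a critical point at level $\sigma$ at which $d^2E$ is not positive definite on any subspace of dimension greater than $\dim D$.
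\end{mm*}

\section{Constructing the Einstein Metrics}\label{body}

\subsection{Stationary paths}\label{stat}

Let $d_0J$ be the restriction of $dJ$ to $\ker dW_-\cap\ker dW_+$, and call $\gamma\in\cU$ \emph{stationary} if $d_0J=0$. For such a path there are real numbers $b_\pm$ with
\begin{equation}\label{mult}
dJ=-2\kappa\,(b_-\,d\log W_-+b_+\,d\log W_+).
\end{equation}
Put $\Pi=v^2\gamma'$ and $G_\pm=\pi_{X_\pm}-\frac1N$. Then \eqref{mult} says that
\begin{equation}\label{EL}
\nabla_s\Pi=\Ric-\frac SN,\qquad \Pi(0)=b_-G_-,\qquad \Pi(1)=-b_+G_+ .
\end{equation}
So $v$ and $\gamma$ are smooth. The Lagrangian does not depend on $s$, so $av'^2-v^2|\gamma'|^2-S$ is a constant, which we call $-(N-1)\lambda$. This is the second equation of \eqref{ein}. Combined with \eqref{inner} it gives $(vv')'=S-N\lambda$, and then \eqref{EL} gives the first equation.

Integrating $(vv')'$ shows that $\lambda>0$. Integrating $\lambda\le-\dot H=-vv''$ over $[\frac14,\frac34]$, and then using the second equation of \eqref{ein}, we get
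\begin{equation}\label{lam}
\lambda\le Cv_*^2,\qquad |\gamma'(\tfrac12)|\le C .
\end{equation}

Now consider paths for which $(J,W_-,W_+)$ lies in a fixed compact subset of $(0,\infty)^3$ and $\|d_0J\|$ is sufficiently small. For the rest of this subsection and in the next, constants may depend on this compact set.

The field $I_i/d_i-I_j/d_j$ is parallel on $\cX$ and does not change $h$. The derivative of $J$ along it is $-2\int(\rho_i-\rho_j)$. Since $\rho_i\asymp S_i$, it follows that $\int S_i\asymp J$ for every $i$. By \eqref{Sb} the numbers $S_i(\gamma_*)$ are comparable to one another, so by \eqref{Jb} they are bounded below. Hence every $x_i(\gamma_*)$ is bounded above. By \eqref{Xb}, so are $|X_\pm|_{\gamma_*}$. As $\gamma_*$ has unit volume, it lies in a compact subset of $\cX$. Then \eqref{Sb} gives $v_*\asymp1$.

Next fix $\eps$, and take a sequence $\gamma_j$ of such paths with $d_0J\to0$. From $Q_{\gamma_j}(1)>0$ we get $\int|\gamma_j'|^2<a/\eps$. So a subsequence converges uniformly, and weakly in $H^1$, to a path $\gamma$. By \eqref{inner} and \eqref{vb} we may assume that the $v_j$ converge uniformly to a positive function. In global coordinates on $\cX$ put $\xi_j=\gamma_j-\gamma$. This field lies in $\ker dW_-\cap\ker dW_+$ up to an error tending to $0$ in $H^1$, so $dJ(\xi_j)\to0$. Since $\xi_j\to0$ uniformly, this means that $\int v_j^2\langle\gamma_j',\xi_j'\rangle\to0$. Therefore $\xi_j\to0$ in $H^1$. The limit lies in $\cU$, because $J$ is bounded below.

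\begin{conclusion*}
Stationary paths solve \eqref{ein}. If $(J,W_-,W_+)$ stays in a compact subset of $(0,\infty)^3$ and $d_0J\to0$, then $\gamma_*$ is bounded and $v_*\asymp1$, uniformly in $\eps$. If $\eps$ is fixed, a subsequence converges to a stationary path.
\end{conclusion*}

\subsection{Closing up the ends}\label{close}

Take a sequence of stationary paths with $\eps\to0$ and with $(J,W_-,W_+)$ in a compact subset of $(0,\infty)^3$. We show that in the limit the circles generated by $X_\pm$ collapse at the ends.

By \eqref{lam}, \eqref{om} and $|\nabla_s\Pi|\le S$, the quantities $\lambda$, $vv'$, $\Pi$ and $b_\pm$ are bounded. Pass to a subsequence along which $\lambda$, $b_\pm$ and $W_\pm$ converge, and the solutions converge smoothly on compact subsets of $(0,1)$. By \eqref{Sb}, the integrals $\int S$ converge to that of the limit. We work on $[0,\frac12]$ and drop the subscript $-$.

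Put $u=vv'(0)=v(0)^2/2\eps$. By \eqref{om} and \eqref{Sb},
\begin{equation}\label{vas}
vv'=u+O(r^\alpha),\qquad v^2=2ur+O(r^{1+\alpha}).
\end{equation}
The second equation of \eqref{ein} at $s=0$ gives
$$a(u^2-b^2)=v(0)^2\big(S(0)-(N-1)\lambda\big)=O(\eps^\alpha).$$

We first claim that $u$ is bounded away from $0$. Since $|X|_{\gamma_*}\ge c$, the integral in \eqref{Xb} is bounded. The derivative of $\log(v/\sqrt r)$ is $(k-\frac12)/r$, so the Cauchy--Schwarz inequality gives $|\log(v/\sqrt r)|\le C+C\sqrt{\log(1/r)}$. If $u\to0$, the limit would satisfy this bound together with $v^2\le Cs^{1+\alpha}$, which is impossible. Hence $u\ge c$. It follows that $u=|b|+O(\eps^\alpha)$ and $v^2\asymp r$.

We next claim that $b>0$. The hyperbolic component of $G$ has squared length $1/2$. Its flat component is parallel and has squared length $1/2-1/N$. If $b<0$, we apply \eqref{EL} to the two components separately and get
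$$\langle\Pi,G\rangle\le\frac{|b|}2-|b|\Big(\frac12-\frac1N\Big)+O(r^\alpha).$$
Thus $(\log|X|_\gamma)'\le\frac1{2Nr}+O(r^{\alpha-1})$. This gives $|X|_{\gamma_*}\le C\eps^{a/2-1/(2N)}\to0$, a contradiction.

Convexity of $\log|X|$ gives $\langle\Pi,G\rangle\ge ab-Cr^\alpha$, while $|\Pi|\le\sqrt a\,b+Cr^\alpha$. Since $b>0$, it follows that $|\Pi-bG|^2\le Cr^\alpha$. Together with \eqref{vas}, this gives
$$|\Omega-b\,\pi_X|\le Cr^{\alpha/2}.$$
Recall that $\frac12g^{-1}g'=\Omega/v^2$. So the derivatives of $\log x_i$ and of $\log(v/|X|)$ are $O(r^{\alpha/2-1})$, and $h'\ge-Cr^{\alpha/2-1}h$. At $s=0$ we have $v/|X|=u^{a/2}W^\kappa$.

Now pass to the limit. The functions $x_i$ and $h$ extend continuously to $s=0$, with $x_i(0)>0$ and
\begin{equation}\label{area}
\lim_{s\to0}v/|X|=b^{a/2}W^\kappa .
\end{equation}
In particular, the kernel of $h(0)$ is exactly $\R X$.

We show that this extension is smooth. In a fixed basis of $\ft$, the endomorphism $\nu_iS_i\pi_{Y_i}=-d_i\phi'(y_i)x_i^{-2}\,Y_i\otimes h(Y_i,\cdot)$ is a smooth function of $(h,x_i)$, even where $h$ degenerates. So $\Omega$ is $C^1$ up to $s=0$, by \eqref{om}. Since $g$ is bounded and $g'=2g\Omega/v^2$ with $v^2\asymp s$, we must have $g(0)\Omega(0)=0$. Thus $\Omega(0)$ has image $\R X$ and trace $b$. It therefore vanishes on each $TF_i$ and on some $Z\in\ft$ independent of $X$.

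Suppose that $h$ and the $x_i$ are $C^j$ up to $s=0$. Then $\Omega$ and $v^2$ are $C^{j+1}$, so $\Omega Z/v^2$ and $\Omega I_i/v^2$ are $C^j$. Hence $h(Z,\cdot)$ and the $x_i$ are $C^{j+1}$. Solving the definition of $v^2$ for $h(X,X)$ shows that it is $C^{j+1}$ as well. By induction, everything is smooth in $s$.

Let $t$ be the distance from the end. Then $s=bt^2/2+\cdots$ is a smooth function of $t^2$. So $g$ is even in $t$, $h(X,Z)=O(t^2)$, and by \eqref{area}
$$|X|=\theta t+O(t^3),\qquad \theta=(b/W)^\kappa .$$
When $\theta=1$, these are the conditions for $dt^2+g$ to extend smoothly over the disk bundle.

It remains to undo the change in $\phi$. By \eqref{om} and \eqref{sub},
$$\tfrac12\big(v^2(\log y_i)'\big)'\ge\big(\nu_i-(1-\nu_i)/d_i\big)S_i .$$
The function $\log y_i$ is smooth on $[0,1]$, since $Y_i$ is not a multiple of $X_\pm$. At its maximum the left side is non-positive. This includes a maximum at an endpoint, because $v^2$ has a simple zero there. Hence $\nu_i\le1/(d_i+1)$ at the maximum, and so everywhere
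\begin{equation}\label{yb}
y_i\le\frac2{n_i+1}\le1,\qquad x_i\rho_i=1-\frac{y_i}2\ge\frac{n_i}{n_i+1}.
\end{equation}

\begin{conclusion*}
A subsequence converges to an Einstein metric on $M$ with cone angles $2\pi\theta_\pm$ at the two ends, where $\theta_\pm=(b_\pm/W_\pm)^\kappa>0$. It satisfies \eqref{lam}, \eqref{area}, \eqref{yb} and $J=2\kappa\int S$. It also satisfies the estimates of Subsection \ref{est}, with $\eps=0$ and with the same constants. We call such a metric a \emph{limit solution}.
\end{conclusion*}

\subsection{A lower bound for $J$}\label{low}

For a limit solution, integrating \eqref{om} gives
\begin{equation}\label{id}
\int\rho_i=\lambda,\qquad b_-+b_+=2\lambda-\sum_i\int\nu_iS_i=N\lambda-\int S .
\end{equation}
In particular $|vv'|\le C\lambda$. Together with \eqref{Sb}, \eqref{lam} and \eqref{yb}, this gives
\begin{equation}\label{comp}
\lambda\asymp J\asymp v_*^2\asymp 1/x_i(\tfrac12),
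\end{equation}
with constants that depend only on the bundle.

Suppose there are limit solutions with $J\to0$ and with $W_\pm$ in a compact subset of $(0,\infty)$. By \eqref{comp}, $x_i(\gamma_*)\to\infty$ for all $i$, and hence $\det h(\gamma_*)\to0$. We will contradict this.

By \eqref{Xb}, $h(\gamma_*)$ is bounded above. So $y_i\to0$ locally uniformly on $(0,1)$, by \eqref{speed}. Then \eqref{Sb} and \eqref{id} give $b_-+b_+=(2-o(1))\lambda$. By \eqref{sub},
\begin{equation}\label{two}
v^2(\log|X_-|)'\ge b_--\lambda s,\qquad -v^2(\log|X_+|)'\ge b_+-\lambda(1-s).
\end{equation}
The left sides vanish at $s=1$ and $s=0$ respectively. Hence $b_\pm\le\lambda$, and so $b_\pm/\lambda\to1$.

Adding the two inequalities at $s=\frac12$ gives $\langle\gamma',\pi_{X_-}-\pi_{X_+}\rangle\ge c$. By \eqref{lam}, the angle between the lines $\R X_\pm$ in the metric $\gamma_*$ is therefore bounded below.

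From $vv'\ge b_--N\lambda s$ and \eqref{vb} we get $v^2\ge c\lambda s$ on $[0,\frac12]$. By \eqref{om} and \eqref{two},
$$v^2\big(\log(v/|X_-|)\big)'\le\int_0^sS\le C\lambda s^\alpha .$$
So the value of $v/|X_-|$ at $s=\frac12$, which is $v_*^a/|X_-|_{\gamma_*}$, is at most $C$ times the limit \eqref{area}. Hence $|X_-|_{\gamma_*}\ge cW_-^{-\kappa}$, and likewise for $X_+$. With the bound on the angle, this shows that $\det h(\gamma_*)$ is bounded below, a contradiction.

\begin{conclusion*}
On limit solutions with $W_\pm$ in a compact interval $\mathcal K\subset(0,\infty)$, the function $J$ has a positive lower bound. So by Subsection \ref{close}, if $j_0>0$ is small and then $\eps$ is small, no stationary path has $W_\pm\in\mathcal K$ and $j_0\le J\le2j_0$.
\end{conclusion*}

\subsection{The min--max solution}\label{minmax}

Let
$$\mathcal Z=\{\gamma\in\cU:\ W_-=W_+=1,\ x_1(\gamma_*)=\dots=x_m(\gamma_*)\}.$$
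On $\mathcal Z$, the estimate \eqref{Xb} bounds $\det h(\gamma_*)$ from above, and hence bounds the $x_i(\gamma_*)$ from below. By \eqref{Jb} we have $J\le C_0$ on $\mathcal Z$, with $C_0$ independent of $\eps$. Put $\Lambda=C_0+4$, and let $0<\delta<1/2$.

We first build a disc that links $\mathcal Z$. For small $\tau>0$, let $\Delta\subset\cX$ be the set of metrics in which $X_\pm$ are orthogonal of length $\tau$ and all $x_i\ge\tau$. In the coordinates $\log x_i$ this is an $(m-1)$-simplex. On $\Delta$ we have $y_i\le1$ and $S\ge\tau^2$, and on $\partial\Delta$ we have $S\ge1/\tau$.

Given $\gamma_*\in\Delta$ and $\zeta_\pm\in[0,1]$, let $\gamma=\gamma_*$ on $[\frac14,\frac34]$. On $[0,\frac14]$ define $\gamma$ by $\gamma'=\zeta_-G_-/2r$, and define it symmetrically on $[\frac34,1]$. The identity
$$\int_0^{1/4}\Big(v'^2-\frac{v^2}{4r^2}\Big)+\frac{v(0)^2}{2\eps}=\int_0^{1/4}\Big(v'-\frac v{2r}\Big)^2+\frac{v(\frac14)^2}{\frac12+2\eps}$$
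shows that $\gamma\in\cU$ and that $Q_\gamma(v)\ge c\max_{[1/4,3/4]}v^2$. Therefore $J(\gamma)\ge c\,S(\gamma_*)^{N/(N+1)}$. Fix $\tau<1/(2\Lambda)$ so small that $J\ge\Lambda$ whenever $\gamma_*\in\partial\Delta$. On all of these paths we have $J\ge\sigma_0$, where $\sigma_0>0$ is independent of $\eps$ and $\delta$.

For these paths,
$$W_\pm^\kappa=\tau^{-1}(2\eps)^{a/2}\Big(1+\frac1{4\eps}\Big)^{a\zeta_\pm/2}.$$
If $\eps$ is small, $W_\pm$ thus increases from below $\delta$ to above $\Lambda$ as $\zeta_\pm$ goes from $0$ to $1$. Using $(W_-,W_+,\gamma_*)$ as parameters, we obtain a map $\Phi_0$ from the $(m+1)$-disc $D=[\delta,\Lambda]^2\times\Delta$ to $\cU$. Every map $D\to\cU$ that agrees with $\Phi_0$ on $\partial D$ meets $\mathcal Z$. This follows from the Brouwer degree, applied to the functions $W_\pm$ and $\log(x_i(\gamma_*)/x_m(\gamma_*))$.

By \eqref{mult}, the critical points of $J+2\kappa(W_-+W_+)$ have $b_\pm=W_\pm$, which is the condition for smoothness. We add barriers to this function. Choose a smooth convex function $\beta$ on $(\delta/2,2\Lambda)$ that tends to $\infty$ at both ends, with
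$$\beta(W)=2\kappa W\ \text{ on }[2\delta,\Lambda],\qquad \beta(\delta)\ge\Lambda .$$
Then $\beta(W)\ge2\kappa W$ everywhere. Choose $j_0<\sigma_0/2$ as in Subsection \ref{low} for $\mathcal K=[\delta/2,2\Lambda]$, and let $\eps$ be small. Choose a smooth concave function $\Psi$ on $(j_0,\infty)$ that tends to $-\infty$ at $j_0$ and equals the identity on $[2j_0,\infty)$. Define
$$E=\Psi(J)+\beta(W_-)+\beta(W_+)$$
on the open set $\cO\subset\cU$ where the three terms are defined. Give $\cO$ the $H^1$ metric plus the squares of the differentials of the three terms. This metric is complete, because $J$ tends to $0$ at $\partial\cU$.

We have $E\ge\sigma_0$ on $\Phi_0(D)$, $E\ge\Lambda$ on $\Phi_0(\partial D)$, and $E\le\Lambda-1$ on $\mathcal Z\cap\cO$. So the min--max value satisfies $\sigma_0\le\sigma\le\Lambda-1$.

Along a Palais--Smale sequence at this level, $J$ stays in $(j_0,\Lambda]$. Since $\Psi'\ge1$, we also have $d_0J\to0$ in the $H^1$ metric. By Subsection \ref{stat}, a subsequence converges to a stationary path, and by Subsection \ref{low} this path has $J>2j_0$. Then the terms $\beta(W_\pm)$ are bounded, so the limit lies in $\cO$.

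The min--max theorem now gives a critical point of $E$. It is a stationary path with $J>2j_0$, $W_\pm<\Lambda$ and $2\kappa b_\pm=W_\pm\beta'(W_\pm)$. By \eqref{index} its index is at most $m+1$. Let $\eps\to0$ and apply Subsection \ref{close}. In the limit $0<b_\pm\le W_\pm$, with equality on the right if $W_\pm\ge2\delta$. If $W_\pm<2\delta$, then $\beta'(W_\pm)>0$ and convexity give $\beta(W_\pm)\le4\kappa\delta$. So by \eqref{id},
$$\sigma_0\le J+2\kappa(b_-+b_+)+8\kappa\delta=(N+1)\lambda+8\kappa\delta .$$
In the other direction, $\lambda\le CJ\le C\Lambda$.

\begin{conclusion*}
For each small $\delta$ there is a limit solution of index at most $m+1$, with $\theta_\pm\le1$ and with $\lambda\asymp1$ independently of $\delta$. At each end, either $\theta_\pm=1$ or $b_\pm<2\delta$.
\end{conclusion*}

\subsection{Removing the cone angles}

If one of these solutions has $\theta_-=\theta_+=1$, then Theorem \ref{A} is proved. Otherwise we may assume that there is a sequence of them with $b_-\to0$. We show that this is impossible under (a) or (b).

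By \eqref{comp}, at $s=\frac12$ we have $v\asymp1$ and $x_i\asymp1$. Hence $\det h\asymp1$ and $|Y_i|\le C$ there. Let $t$ be the distance from the end $s=0$, and let $t_*$ be its value at $s=\frac12$. Since $\dot H\le-H^2/N-\lambda$, the function $v^{1/N}$ is concave in $t$, and $t_*\le C$. So $v/t^N$ is decreasing, and on $(0,t_*]$ we have $-C\le H\le N/t$. With \eqref{ein} this gives
\begin{equation}\label{scale}
v\ge ct^N,\qquad |L|^2+S\le C/t^2 .
\end{equation}

Since $|\dot v|=|vv'|\le C$ and $v_*\ge c$, the function $v$ is increasing on a fixed interval $(0,t_0]$ with $t_0<t_*$. On this interval, \eqref{om} and \eqref{sub} give $L\ge-\lambda t$. So $x_i$ and $v/x_i$ are increasing up to bounded factors, and
$$\frac{v\,\dot x_i}{2x_i}\le\int_0^t\frac v{x_i}\,dt\le\frac{Ctv}{x_i}.$$
Thus $\dot x_i\le Ct$. On the other hand $x_i\ge ct^2$, by \eqref{yb} and \eqref{scale}. Hence
\begin{equation}\label{xs}
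x_i(t)\asymp x_i(0)+t^2\qquad\text{on }[0,t_0].
\end{equation}

Pass to a subsequence along which each $x_i(0)$ converges, and let $\Sigma$ be the set of $i$ with $x_i(0)\to0$. If $\Sigma$ were empty, we would have $\ddot v=(S-N\lambda)v\le Cv$ on $[0,t_0]$. Since $\dot v(0)=b_-\to0$, this would contradict \eqref{scale}. So $\Sigma\ne\emptyset$, and there are two cases.

\medskip
\emph{Case 1: there is $\ell\in\ft^*$ with $\ell(X_-)=1$ and $|\ell(Y_i)|<n_i/(n_i+1)$ for all $i\in\Sigma$.}
This case always holds under (b). It also holds if $\Sigma$ has one element or if all the $Y_i$ are parallel. Indeed, no $Y_i$ is a multiple of $X_-$, so we can then arrange that $\ell(Y_i)=0$ for $i\in\Sigma$. When all the $Y_i$ are parallel we make this choice.

Put $f=1/|\ell|$, so that $f=\theta_-t+O(t^3)$. Up to a constant factor, $f=\sqrt{\det h}/|Z|$, where $Z$ spans $\ker\ell$. Since $Z$ is a linear combination of the $Y_i$, we have $f(t_*)\ge c$. By \eqref{scale}, $f$ is then bounded below at each fixed $t>0$. We will show that nevertheless $f(t_0)\to0$.

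Define
$$B=\frac{\dot f+fH}2=\frac1{2v}\frac d{dt}(fv),\qquad U_i=\frac{\dot x_i}f .$$
Then $B(0)=\theta_-\le1$. We have $|L|^2\ge(\dot f/f)^2+\sum d_i\dot x_i^2/4x_i^2$. Combining this with \eqref{sub} and $\dot H=-|L|^2-\lambda$ gives
\begin{equation}\label{Bd}
2\dot B\le-2\lambda f-\sum_i\frac{d_if^3}{4x_i^2}\big(U_i^2-\ell(Y_i)^2\big).
\end{equation}
The equation for $x_i$ in \eqref{ein} becomes
\begin{equation}\label{Ud}
f\dot U_i=\dot x_i^2/x_i+2(x_i\rho_i-\lambda x_i)-2U_iB .
\end{equation}

For $i\in\Sigma$, choose $\eta_i$ with $|\ell(Y_i)|<\eta_i<n_i/(n_i+1)$. Decrease $t_0$ and go far enough along the sequence. By \eqref{yb} and \eqref{xs}, we then have $x_i\rho_i-\lambda x_i>\eta_i$ on $[0,t_0]$ for $i\in\Sigma$. Moreover, as long as $f\le3t$, the terms of \eqref{Bd} with $i\notin\Sigma$ are absorbed by $-2\lambda f$. Equation \eqref{Ud} at $t=0$ gives $U_i(0)>\eta_i$ for $i\in\Sigma$.

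Consider an initial interval on which $f\le3t$ and $U_i\ge\eta_i$ for all $i\in\Sigma$. On it $B$ is non-increasing, so $B\le1$ and $fv=2\int Bv\,dt\le2tv$. Also, \eqref{Ud} gives $\dot U_i>0$ wherever $U_i=\eta_i$. So both conditions persist on all of $[0,t_0]$.

Since $B$ and $v/t^N$ are non-increasing, $fv=2\int Bv\,dt\ge cBtv$ wherever $B>0$. Fix $i\in\Sigma$. By \eqref{xs} and \eqref{Bd}, for $t\ge\sqrt{x_i(0)}$ we have
$$\dot B\le-cf^3/t^4\le-cB^3/t$$
as long as $B>0$. Because $x_i(0)\to0$, it follows that $\limsup B(t)\le0$ along the sequence, for each fixed $t\in(0,t_0]$. As $B\le1$, we get $f(t_0)v(t_0)=2\int_0^{t_0}Bv\,dt\to0$. This is the desired contradiction.

\medskip
\emph{Case 2: there is no such $\ell$.}
Then (a) holds, so $m=2$ and $N\le8$. Moreover $Y_1,Y_2$ is a basis of $\ft$, and $\Sigma=\{1,2\}$.

Put $t_1=\max_i\sqrt{x_i(0)}$, which tends to $0$. On $[t_1,t_0]$ we have $|Y_i|^2\le x_i\le Ct^2$ and $v\ge ct^N$. So $t^{-2}g(t)$ stays in a compact subset of $\cG$. The function $\log(v/t^N)$ is monotone and bounded on this interval. We can therefore choose scales $\varrho\to0$ and numbers $R\to\infty$ such that its oscillation on $[\varrho/R,\varrho R]\subset[t_1,t_0]$ tends to $0$.

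Rescale lengths by $1/\varrho$. By \eqref{scale}, a subsequence converges to a solution of \eqref{ein} on $(0,\infty)$ with $\lambda=0$ and $H=N/t$. Its index is at most $3$. From $\dot H=-|L|^2$ we get $L=1/t$. So the limit is a cone $dt^2+t^2g_0$ with $\Ric(g_0)=N-1$.

By \eqref{ric}, a positive combination of $\pi_{Y_1}$ and $\pi_{Y_2}$ is the identity on $\ft$. Hence $Y_1\perp Y_2$ in the metric $g_0$. Let $N_i=d_i+1$, and put
$$\xi=\frac{I_1+\pi_{Y_1}}{N_1}-\frac{I_2+\pi_{Y_2}}{N_2}.$$
Along the geodesic in the direction $\xi$, with parameter $z$, the $y_i$ are constant. So
$$S=\frac{N-1}{t^2}\big(N_1e^{-2z/N_1}+N_2e^{2z/N_2}\big).$$
On the cone we have $\gamma'=0$ and $dS(\xi)=0$. Hence $\mu_{\chi\xi}=0$ for every compactly supported function $\chi(t)$, and $\cI(\chi\xi)$ is a positive multiple of
$$\int_0^\infty\Big(\frac{2(N-1)}{t^2}\chi^2-\dot\chi^2\Big)t^N\,dt .$$
Substituting $\chi=t^{-(N-1)/2}\psi(\log t)$ turns this into
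$$\int_{\R}\Big(\frac{(N-1)(9-N)}4\,\psi^2-\psi'^2\Big).$$
Since $N\le8$, this is positive on infinitely many functions with disjoint supports. So the cone has infinite index, a contradiction.

\begin{conclusion*}
Under (a) or (b), the solution of Subsection \ref{minmax} is a smooth Einstein metric on $M$ once $\delta$ is small. This proves Theorem \ref{A}.
\end{conclusion*}

\subsection{Actions of types $N^7_A$, $N^7_E$ and $N^7_H$}\label{seven}

In this subsection $G\supset K^-,K^+\supset H$ denotes a group diagram, and the parameters are named as in \cite{H2}. In each of the three families there is a subgroup $L\subset G$ containing $K^\pm$ such that $T=L/H$ is a $2$-torus. We take $P=G/H\to G/L$ with its invariant connection, and collapse the circles $K^\pm/H$. All the metrics in $\cG$ are then $G$-invariant.

For type $N^7_A$ we have $G=S^3\times S^3$, $K^\pm_0=\{(e^{ip_\pm\theta},e^{iq_\pm\theta})\}$ and $L=T^2$, and $H$ is finite. The base is $S^2\times S^2$, and $Y_1,Y_2$ span the two coordinate axes of $\ft$. When $K_0^-\ne K_0^+$, the twisting numbers are non-zero exactly when $p_-q_-p_+q_+\ne0$. Then Theorem \ref{A}(a) applies, whatever the group $H$ is.

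For type $N^7_E$ we have $G=S^3\times S^3\times S^1$, $H_0=\{(z^m,z^n,1)\}$ and $L=T^3$. The base is again $S^2\times S^2$, and $\ft=\R^3/\R(m,n,0)$. Up to non-zero factors, $Y_1$, $Y_2$ and $X_\pm$ are the classes of $(1,0,0)$, $(0,1,0)$ and $(\mu p_\pm,\nu p_\pm,q_\pm)$. So the twisting numbers are non-zero exactly when $mnq_-q_+\ne0$. By \cite[Sec.~2.5]{H2}, this is the condition for $H_3(M)$ to be finite.

For type $N^7_H$ we have $G=\mathrm{SU}(3)\times S^1$, and the base is $\mathbb{CP}^2$. The vector $Y_1$ comes from the first factor of $G$, and the component of $X_\pm$ in the second factor is a non-zero multiple of $n_\pm$. So the twisting numbers are non-zero exactly when $n_-n_+\ne0$. By \cite[Sec.~2.8]{H2}, this again means that $H_3(M)$ is finite. With one base factor, condition (b) then holds automatically.

\begin{conclusion*}
All the manifolds listed in Theorem \ref{B} admit invariant Einstein metrics of positive scalar curvature.
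\end{conclusion*}

\end{document}
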